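\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb,mathrsfs}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\ad}{\mathrm{ad}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\HH}{\mathscr{H}}

\begin{document}

\title[Super-actions of Klein--Gordon equations on $\mathbb{S}^2$]{Super-actions of nonlinear Klein--Gordon equations on $\mathbb{S}^2$: a short proof by time averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bernier, Gr\'ebert and Rivi\`ere proved that, for almost every mass, the low harmonic energies of a solution of size $\varepsilon$ in $H^1\times L^2$ to the nonlinear Klein--Gordon equation on $\mathbb{S}^2$ stay almost constant up to time $\varepsilon^{-r}$, for every $r$. We give a short self-contained proof, which also removes the loss $\varepsilon^{-\nu}$ from their estimate. We solve the cohomological equations by a weighted average along the linear flow. As a result, a Sobolev embedding replaces the random eigenbasis and the multilinear estimates of the original argument.
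\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix an integer $p\geq 3$ and a function $g\in L^\infty(\mathbb{S}^2;\mathbb{R})$. Given a mass $\mu>0$, we study the real solutions of
\begin{equation}\label{eq:KG}\tag{KG}
\partial_t^2\Phi=\Delta\Phi-\mu\Phi+g\,\Phi^{p-1},\qquad (t,x)\in\mathbb{R}\times\mathbb{S}^2,
\end{equation}
with small initial data $(\Phi,\partial_t\Phi)|_{t=0}=(\Phi^{(0)},\dot\Phi^{(0)})\in H^1\times L^2$. With $\Lambda:=(\mu-\Delta)^{1/4}$, the complex unknown $u:=\Lambda\Phi+i\Lambda^{-1}\partial_t\Phi$ satisfies
\begin{equation}\label{eq:u}
i\partial_t u=\Lambda^2u-\mathcal{N}(u)\quad\text{where}\quad \mathcal{N}(u):=\Lambda^{-1}\big(g\,(\Lambda^{-1}\Re u)^{p-1}\big).
\end{equation}
Let $\Pi_\ell$ be the orthogonal projector onto the space $E_\ell$ of spherical harmonics of degree $\ell\in\mathbb{N}=\{0,1,\dots\}$. On $E_\ell$, the operator $\Lambda^2$ is the multiplication by
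$$
\omega_\ell:=\sqrt{\ell(\ell+1)+\mu}.
$$
The linear flow $S_t:=e^{-it\Lambda^2}$ therefore conserves the \emph{harmonic energies}, or \emph{super-actions},
$$
\mathcal{E}_\ell(\Phi,\partial_t\Phi):=\omega_\ell\|\Pi_\ell\Phi\|_{L^2}^2+\omega_\ell^{-1}\|\Pi_\ell\partial_t\Phi\|_{L^2}^2=\|\Pi_\ell u\|_{L^2}^2=:J_\ell(u).
$$

One would like to know for how long this conservation persists in the nonlinear equation. For smooth $g$, almost every mass and data of size $\varepsilon$ in a high Sobolev norm, Bambusi, Delort, Gr\'ebert and Szeftel \cite{BDGS07} reached the times $\varepsilon^{-r}$, at the price of a Sobolev exponent that grows with $r$. Bernier, Gr\'ebert and Rivi\`ere \cite[Th.~1.1]{BGR} then showed that the energy norm suffices to control the low super-actions. We prove their theorem in the following form.

\begin{theorem}\label{thm:main}
For every $r\geq p$ there is $\alpha_r>0$, depending only on $r$, with the following property. For almost every $\mu>0$, there are $\varepsilon_0\in(0,1]$ and $C>0$ such that, if $\varepsilon:=\|\Phi^{(0)}\|_{H^1}+\|\dot\Phi^{(0)}\|_{L^2}<\varepsilon_0$, then the solution of \eqref{eq:KG} is global and
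$$
\big|\mathcal{E}_\ell(\Phi(t),\partial_t\Phi(t))-\mathcal{E}_\ell(\Phi^{(0)},\dot\Phi^{(0)})\big|\leq C\langle\ell\rangle^{\alpha_r}\varepsilon^{p}
$$
for all $\ell\in\mathbb{N}$ and all $|t|\leq\varepsilon^{-r}$.
\end{theorem}

The bound in \cite{BGR} is $C\langle\ell\rangle^{\alpha_r}\varepsilon^{p-\nu}$, for an arbitrary $\nu>0$, so Theorem \ref{thm:main} contains that result. Our main purpose, however, is to simplify its proof.

\subsection*{Further bibliographical comments}
Birkhoff normal forms in the energy space originate in the work of Bernier and Gr\'ebert \cite{BG21}, which includes the Klein--Gordon equation on an interval. They observed that small divisors can be bounded below in terms of the smallest index that does not cancel, and we rely on this observation. The method has since been applied to the quantum harmonic oscillator \cite{AK}, to the quintic Schr\"odinger equation \cite{BGRo} and to numerical schemes \cite{AKB}. For smooth solutions on general compact manifolds, see \cite{BBGI}. The only earlier proof that we know on $\mathbb{S}^2$ in the energy space is that of \cite{BGR}.

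\subsection*{Comments about the result}
$\bullet$ The dimension matters at two places only: the formula for the frequencies in Section \ref{sec:mass}, and the embedding $H^1\hookrightarrow L^{2p-2}$. Hence Theorem \ref{thm:main} also holds on $\mathbb{S}^3$ for $p\in\{3,4\}$. It suffices to replace $j(j+1)$ by $j(j+2)$ throughout, and $2m+1$, $4\mu-1$ by $2m+2$, $4\mu-4$ in \eqref{eq:half}. The case of $\mathbb{S}^3$ was left open in \cite{BGR}.

\noindent $\bullet$ The only property of $\mu$ that we use is Lemma \ref{lem:mahler}. Any finite exponents would do there, after changing $\alpha_r$. In Mahler's terminology, $\mu$ may be any positive transcendental number that is not a $U$-number, for example $e$ or $\pi$ (see \cite[Ch.~3]{Bug04}).

\subsection*{Comments about the proof}
A normal form requires a class of Hamiltonians that is stable under Poisson brackets and under division by the small divisors. In \cite{BGR}, the division is estimated coefficient by coefficient, so the class is defined by bounds on coefficients. To show that the nonlinearity belongs to it, one needs a special eigenbasis, which is obtained by concentration of measure.

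We use the class of all polynomials whose gradient is bounded on the unit ball of the energy space. The nonlinearity belongs to it by Sobolev's inequality, and stability under brackets follows from the Leibniz rule. To divide by the small divisors, we integrate along the linear flow against a weight with compactly supported Fourier transform (Lemma \ref{lem:coho}). Since this flow is isometric, the division is bounded. All estimates are then uniform in the number of modes.

We also make no nonlinear change of variables. We use the normal form as an algebraic identity between polynomials, and it yields an almost conserved correction of $J_\ell$ (Theorem \ref{thm:F}). There are thus no auxiliary flows, Taylor remainders or cut-off parameters to optimize.

The tools come from elsewhere. The averaging formula is the classical counterpart of the inverse Liouvillian used for gapped quantum systems \cite{HW05,BMNS12}, where it is also iterated to all orders \cite{BDF18,Teu}. Averages along a periodic flow are standard for resonant PDEs \cite{Bam99}. Lie series with a single generator, and the formal integrals produced by Lie transforms, are classical \cite{Hor66,GG78}; a single generator is also used in \cite{BBGI}. Proposition \ref{prop:nr} is the small divisor bound of \cite[Prop.~3.1]{BGR}, which we prove from scratch. In its first step, Liouville's device of multiplying conjugates replaces the measure estimates of \cite{Bam03,DS04}. Its second step is the idea of \cite[Prop.~2.1]{BG21}.

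\subsection*{Notations}
We set $\langle\ell\rangle:=\sqrt{1+\ell^2}$, and $x\lesssim y$ means $x\leq Cy$. In Section \ref{sec:mass}, $C$ depends only on $\mu$ and $N$. Afterwards it depends only on $\mu$, $p$, $r$ and $\|g\|_{L^\infty}$. In particular, it never depends on $\ell$ or on the truncation parameter $M$. Rounding $r$ up, we assume that it is an integer.

\section{A good mass}\label{sec:mass}

The height $h(q)$ of a polynomial $q$ is the largest modulus of its coefficients. The next lemma is a weak form of a theorem of Mahler \cite{Mah32}.

\begin{lemma}\label{lem:mahler}
For almost every $\mu>0$ and every $d\geq1$, there is $c>0$ such that $|q(\mu)|\geq c\,h(q)^{-d(d+2)}$ for all nonzero $q\in\mathbb{Z}[z]$ of degree at most $d$.
\end{lemma}

\begin{proof}
Fix $d$ and let $q$ have height $h$. Its leading coefficient has modulus at least $1$. So if $|q(\mu)|<h^{-d(d+2)}$, then $\mu$ lies within $h^{-d-2}$ of a complex root of $q$. These $\mu$ form a set of measure at most $2d\,h^{-d-2}$, and there are $O_d(h^d)$ polynomials of height $h$. By the Borel--Cantelli lemma, almost every $\mu$ lies in finitely many of these sets. If $\mu$ is also transcendental, a small $c$ takes care of the finitely many exceptional polynomials.
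\end{proof}

From now on, $\mu$ is a mass satisfying the conclusion of Lemma \ref{lem:mahler}. For a finitely supported $k\in\mathbb{Z}^{\mathbb{N}}$, we write $|k|:=\sum_j|k_j|$ and $k\cdot\omega:=\sum_jk_j\omega_j$.

\begin{proposition}\label{prop:nr}
For every $N\geq1$ there are $a_N>0$, depending only on $N$, and $\gamma_N\in(0,1]$ such that, for all $k$ and $\ell$,
$$
|k|\leq N\quad\text{and}\quad k_\ell\neq0\quad\Longrightarrow\quad|k\cdot\omega|\geq\gamma_N\langle\ell\rangle^{-a_N}.
$$
\end{proposition}

\begin{proof}
Set $d:=2^N$, $b:=d(d+1)^2$ and $D(k):=\operatorname{dist}(2k\cdot\omega,\mathbb{Z})$. Let $0<|k|\leq N$, let $A$ be the support of $k$ and let $m:=\max A$.

\medskip
\noindent\underline{$\star$ \emph{A bound in terms of the largest index.}}
Let $y$ be an integer nearest to $2k\cdot\omega$, and consider
$$
q(z):=\prod_{\sigma\in\{-1,1\}^A}\Big(y-2\sum_{j\in A}\sigma_jk_j\sqrt{j(j+1)+z}\Big).
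$$
This product is even in each square root, so $q\in\mathbb{Z}[z]$ and $\deg q\leq d$. With $j_0:=\min A$, each factor is analytic on $(-j_0(j_0+1),\infty)$, and its derivative is unbounded at the left endpoint. Hence no factor vanishes identically, and $q\neq0$.

There are at most $d$ factors, each of size $O(\langle m\rangle)$ when $|z|=1$ or $z=\mu$. Cauchy's inequalities thus give $h(q)\lesssim\langle m\rangle^d$. At $z=\mu$, one of the factors has modulus $D(k)$. By Lemma \ref{lem:mahler}, $\langle m\rangle^{-d^2(d+2)}\lesssim|q(\mu)|\lesssim\langle m\rangle^dD(k)$, that is,
\begin{equation}\label{eq:weak}
D(k)\gtrsim\langle m\rangle^{-b}.
\end{equation}

\medskip
\noindent\underline{$\star$ \emph{Erasing the large indices.}}
Let $k'$ be obtained from $k$ by replacing $k_m$ with $0$. We have
\begin{equation}\label{eq:half}
2\omega_m-(2m+1)=\frac{4\mu-1}{2\omega_m+2m+1}.
\end{equation}
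Together with \eqref{eq:weak} and $D(k)\leq1$, this gives $D(k')\lesssim D(k)+\langle m\rangle^{-1}\lesssim D(k)^{1/b}$. In other words, $D(k)\gtrsim D(k')^b$. If $k_\ell\neq0$, at most $N-1$ such erasures lead to a vector whose largest index is $\ell$. Applying \eqref{eq:weak} to that vector, we get
$$
2|k\cdot\omega|\geq D(k)\gtrsim\langle\ell\rangle^{-a_N}\quad\text{with}\quad a_N:=b^N.\qedhere
$$
\end{proof}

\section{Hamiltonian formalism}

\subsection{Functional setting}
In the variable $u$, the energy space is $X:=H^{1/2}(\mathbb{S}^2;\mathbb{C})$. We use the norm and the real scalar product
$$
\|u\|^2:=\sum_{j\in\mathbb{N}}\langle j\rangle\|\Pi_ju\|_{L^2}^2,\qquad(u,v):=\Re\int_{\mathbb{S}^2}u\overline{v}.
$$
Both are invariant under $S_t$, and $|(u,v)|\leq\|u\|\|v\|$. The operator $\Lambda^{-1}$ is bounded from $L^2$ to $X$ and from $X$ to $H^1$. By H\"older's inequality and the embedding $H^1\hookrightarrow L^{2p-2}$,
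\begin{equation}\label{eq:sobolev}
\Big\|\Lambda^{-1}\Big(g\prod_{s=1}^{p-1}\Lambda^{-1}\Re u_s\Big)\Big\|\lesssim\prod_{s=1}^{p-1}\|\Lambda^{-1}\Re u_s\|_{L^{2p-2}}\lesssim\prod_{s=1}^{p-1}\|u_s\|.
\end{equation}
Thus $\|\mathcal{N}(u)\|\lesssim\|u\|^{p-1}$, and $\mathcal{N}:X\to X$ is Lipschitz on bounded sets. The Hamiltonian of \eqref{eq:u} is $H:=Z+P$, where
$$
Z(u):=\frac12\sum_{j\in\mathbb{N}}\omega_jJ_j(u),\qquad P(u):=-\frac1p\int_{\mathbb{S}^2}g\,(\Lambda^{-1}\Re u)^p.
$$

Given $M\in\mathbb{N}$, we set $\Pi_{\leq M}:=\sum_{j\leq M}\Pi_j$ and restrict all Hamiltonians to the finite dimensional space $X_M:=\Pi_{\leq M}X$. Gradients are taken in $X_M$ with respect to $(\cdot,\cdot)$, so that
$$
\nabla Z(u)=\Lambda^2u,\qquad\nabla P(u)=-\Pi_{\leq M}\mathcal{N}(u),\qquad\nabla J_\ell(u)=2\Pi_\ell u.
$$
The Poisson bracket is $\{A,B\}:=(i\nabla A,\nabla B)$. It is the derivative of $A$ along the flow of $i\partial_tu=\nabla B(u)$. We write $\ad_A:=\{A,\cdot\}$.

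\subsection{Polynomial Hamiltonians}
For $n\geq0$, let $\HH_n$ be the space of real-valued homogeneous polynomials of degree $2+n(p-2)$ on the real vector space $X_M$. We call $n$ the \emph{order}. Thus $Z$ and $J_\ell$ have order $0$, and $P$ has order $1$. We equip $\HH_n$ with the norm
$$
\|Q\|_{\HH}:=\sup\{\|\nabla Q(u)\|\ :\ u\in X_M,\ \|u\|\leq1\}.
$$
Then $\|J_\ell\|_{\HH}\leq2$, and $\|P\|_{\HH}\lesssim1$ by \eqref{eq:sobolev}. Euler's identity $(\nabla Q(u),u)=(\deg Q)\,Q(u)$ gives
\begin{equation}\label{eq:euler}
|Q(u)|\leq\|Q\|_{\HH}\|u\|^{2+n(p-2)}\qquad(Q\in\HH_n).
\end{equation}

\begin{lemma}\label{lem:bracket}
If $A\in\HH_n$ and $B\in\HH_{n'}$, then $\{A,B\}\in\HH_{n+n'}$. If $n,n'\leq r$, then $\|\{A,B\}\|_{\HH}\lesssim\|A\|_{\HH}\|B\|_{\HH}$.
\end{lemma}

\begin{proof}
The first claim is a count of degrees. For the second, let $\|u\|,\|v\|\leq1$. The map $s\mapsto\nabla A(u+sv)$ is a polynomial of bounded degree, and its norm is $\lesssim\|A\|_{\HH}$ on $[0,1]$. By Lagrange interpolation, its derivative at $0$ is a fixed linear combination of its values at finitely many points of $[0,1]$. Hence $\|\dd\nabla A(u)v\|\lesssim\|A\|_{\HH}$, and likewise for $B$. It remains to note that, Hessians being symmetric,
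$$
\nabla\{A,B\}(u)=\dd\nabla B(u)\big(i\nabla A(u)\big)-\dd\nabla A(u)\big(i\nabla B(u)\big).\qedhere
$$
\end{proof}

\section{Birkhoff normal form}

In this section we fix $\ell\leq M$. Polynomials of order at most $r$ have degree at most $2+r(p-2)\leq r^2$, so we apply Proposition \ref{prop:nr} with $N:=r^2$ and set
\begin{equation}\label{eq:delta}
\delta:=\gamma_N\langle\ell\rangle^{-a_N}\in(0,1].
\end{equation}

\subsection{The cohomological equation}
The following lemma is the key to the simplification.

\begin{lemma}\label{lem:coho}
For every $n\leq r$ and every $R\in\HH_n$, there are $\chi,U\in\HH_n$ such that
$$
\{\chi,Z\}+R=U,\qquad\{U,J_\ell\}=0,\qquad\|U\|_{\HH}+\delta\|\chi\|_{\HH}\lesssim\|R\|_{\HH}.
$$
\end{lemma}

\begin{proof}
Fix a real Schwartz function $\rho$ whose Fourier transform $\widehat\rho(\xi)=\int\rho(t)e^{-it\xi}\dd t$ is supported in $(-1,1)$ and satisfies $\widehat\rho(0)=1$. Define
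$$
U:=\int_{\mathbb{R}}\rho(t)\,R\circ S_{t/\delta}\,\dd t,\qquad
\chi:=\int_{\mathbb{R}}\rho(t)\int_0^{t/\delta}R\circ S_s\,\dd s\,\dd t.
$$
Since $\nabla(R\circ S_s)=S_{-s}\circ(\nabla R)\circ S_s$, we have $\|R\circ S_s\|_{\HH}=\|R\|_{\HH}$. Therefore
$$
\|U\|_{\HH}\leq\|\rho\|_{L^1}\|R\|_{\HH}\quad\text{and}\quad\|\chi\|_{\HH}\leq\delta^{-1}\|t\rho\|_{L^1}\|R\|_{\HH}.
$$
Next, $\{R\circ S_s,Z\}=\partial_s(R\circ S_s)$, so that
$$
\{\chi,Z\}=\int_{\mathbb{R}}\rho(t)\big(R\circ S_{t/\delta}-R\big)\dd t=U-R.
$$

Finally, choose any orthonormal basis of each $E_j$, and expand $R$ into monomials in the coordinates $u_{j,m}$ and their conjugates. For such a monomial $\mathfrak{m}$, let $k_j$ be the number of its factors $u_{j,\cdot}$ minus the number of its factors $\overline{u_{j,\cdot}}$. Then $|k|\leq N$ and
$$
\mathfrak{m}\circ S_t=e^{-it\,k\cdot\omega}\,\mathfrak{m},\qquad\{\mathfrak{m},J_\ell\}=-2ik_\ell\,\mathfrak{m}.
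$$
Passing from $R$ to $U$ thus multiplies the coefficient of $\mathfrak{m}$ by $\widehat\rho(k\cdot\omega/\delta)$. By Proposition \ref{prop:nr}, this factor vanishes when $k_\ell\neq0$. So every monomial of $U$ commutes with $J_\ell$.
\end{proof}

\subsection{A modified super-action}

\begin{theorem}\label{thm:F}
There are $F_n\in\HH_n$, $1\leq n\leq r$, with $\|F_n\|_{\HH}\lesssim\delta^{-n}$, such that $F:=J_\ell+F_1+\dots+F_r$ satisfies
$$
\{F,H\}=\{F_r,P\}.
$$
\end{theorem}

\begin{proof}
We compute modulo terms of order greater than $r$, that is, in the Lie algebra $\mathfrak{g}:=\bigoplus_{n\geq0}\HH_n\big/\bigoplus_{n>r}\HH_n$. Let $\chi=\chi_1+\dots+\chi_r$, with $\chi_n\in\HH_n$ to be chosen. By the Jacobi identity, $\ad_\chi$ is a derivation of $\mathfrak{g}$, and it is nilpotent because it raises the order. Hence the finite sums $e^{\ad_\chi}$ and $e^{-\ad_\chi}$ are mutually inverse automorphisms of $\mathfrak{g}$.

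\medskip
\noindent\underline{$\star$ \emph{The normal form.}}
Sorting terms by order, we get
$$
e^{\ad_\chi}H=Z+\sum_{n=1}^r\big(\{\chi_n,Z\}+R_n\big)\quad\text{in }\mathfrak{g},
$$
where $R_1=P$ and, for $n\geq2$,
\begin{multline*}
R_n=\sum_{s\geq1}\frac1{s!}\sum_{n_1+\dots+n_s=n-1}\ad_{\chi_{n_1}}\cdots\ad_{\chi_{n_s}}P\\
+\sum_{s\geq2}\frac1{s!}\sum_{n_1+\dots+n_s=n}\ad_{\chi_{n_1}}\cdots\ad_{\chi_{n_{s-1}}}\{\chi_{n_s},Z\}.
\end{multline*}
All the indices $n_1,\dots,n_s$ are positive, so $R_n$ involves only $\chi_1,\dots,\chi_{n-1}$. We may therefore define $\chi_n$ and $U_n$ recursively, by applying Lemma \ref{lem:coho} to $R_n$. We claim that
\begin{equation}\label{eq:ind}
\|\chi_n\|_{\HH}\lesssim\delta^{-n}\quad\text{and}\quad\|\{\chi_n,Z\}\|_{\HH}\lesssim\delta^{1-n}.
\end{equation}
Indeed, if this holds at all orders less than $n$, then $\|P\|_{\HH}\lesssim1$ and Lemma \ref{lem:bracket} give $\|R_n\|_{\HH}\lesssim\delta^{1-n}$. Lemma \ref{lem:coho} and the identity $\{\chi_n,Z\}=U_n-R_n$ then give \eqref{eq:ind} at order $n$. Note that the norm of $Z$, which grows with $M$, is never used.

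With this choice, $e^{\ad_\chi}H=Z+U_1+\dots+U_r$ commutes with $J_\ell$ in $\mathfrak{g}$.

\medskip
\noindent\underline{$\star$ \emph{The correction of $J_\ell$.}}
Let $F_n$ be the component of order $n$ of $e^{-\ad_\chi}J_\ell$:
$$
F_n:=\sum_{s\geq1}\frac{(-1)^s}{s!}\sum_{n_1+\dots+n_s=n}\ad_{\chi_{n_1}}\cdots\ad_{\chi_{n_s}}J_\ell.
$$
By \eqref{eq:ind} and Lemma \ref{lem:bracket}, $\|F_n\|_{\HH}\lesssim\delta^{-n}$. Moreover,
$$
\{F,H\}=e^{-\ad_\chi}\{J_\ell,e^{\ad_\chi}H\}=0\quad\text{in }\mathfrak{g}.
$$
So the polynomial $\{F,Z+P\}$ equals its part of order greater than $r$, which is $\{F_r,P\}$.
\end{proof}

\section{Proof of the main result}

\subsection{On the global well-posedness of \eqref{eq:KG}}
This is classical. Since $\mathcal{N}$ is Lipschitz on bounded subsets of $X$, Picard iteration in Duhamel's formula gives a unique maximal solution $u$ of \eqref{eq:u}, continuous with values in $X$. It is global if its norm stays bounded, and it conserves the energy $H$ (see e.g. \cite[Ch.~6]{CH98}). We have $\|u(0)\|\lesssim\varepsilon$, $\|u\|^2\lesssim Z(u)\lesssim\|u\|^2$ and $|P(u)|\lesssim\|u\|^p$ with $p\geq3$. By a continuity argument, if $\varepsilon_0$ is small enough, the solution is global and
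\begin{equation}\label{eq:apriori}
\|u(t)\|\lesssim\varepsilon\quad\text{and}\quad\|u(t)\|\leq1\qquad\text{for all }t\in\mathbb{R}.
\end{equation}

\subsection{Proof of Theorem \ref{thm:main}}
Fix $\ell\in\mathbb{N}$ and $t\in\mathbb{R}$. Let $M\geq\ell$, and let $F$ be given by Theorem \ref{thm:F}. By Lemma \ref{lem:bracket} and \eqref{eq:euler}, every $w\in X_M$ with $\|w\|\leq1$ satisfies
\begin{equation}\label{eq:three}
|F(w)-J_\ell(w)|\lesssim\delta^{-r}\|w\|^p,\quad|\{F,H\}(w)|\lesssim\delta^{-r}\|w\|^{p+r},\quad\|\nabla F(w)\|\lesssim\delta^{-r}.
\end{equation}
For the second bound, we used that $\{F_r,P\}$ has degree $p+r(p-2)\geq p+r$.

The projection $v:=\Pi_{\leq M}u$ is of class $C^1$ in time. It satisfies $J_\ell(v)=J_\ell(u)$, $\|v\|\leq\|u\|$ and
$$
i\partial_tv=\nabla H(v)+f_M\quad\text{where}\quad f_M:=\Pi_{\leq M}\big(\mathcal{N}(v)-\mathcal{N}(u)\big).
$$
Since $\mathcal{N}$ is Lipschitz on the unit ball, $\|f_M\|\lesssim\|u-\Pi_{\leq M}u\|$. We integrate the identity
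$$
\partial_tF(v)=\{F,H\}(v)+(i\nabla F(v),f_M)
$$
between $0$ and $t$. Using \eqref{eq:apriori} and \eqref{eq:three}, we obtain
$$
|J_\ell(u(t))-J_\ell(u(0))|\lesssim\delta^{-r}\Big(\varepsilon^p+|t|\,\varepsilon^{p+r}+\int_{-|t|}^{|t|}\|u(s)-\Pi_{\leq M}u(s)\|\,\dd s\Big).
$$
Neither $\delta$ nor the implicit constant depends on $M$, and the integral tends to $0$ as $M\to\infty$ by dominated convergence. Recalling \eqref{eq:delta}, we conclude that
$$
|J_\ell(u(t))-J_\ell(u(0))|\lesssim\langle\ell\rangle^{\alpha_r}\varepsilon^p\big(1+|t|\,\varepsilon^r\big)\quad\text{with}\quad\alpha_r:=r\,a_{r^2}.
$$
For $|t|\leq\varepsilon^{-r}$, this is the estimate of Theorem \ref{thm:main}.\qed

\end{document}
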